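\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage{hyperref}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\avg}[1]{\left\langle#1\right\rangle}
\newcommand{\jump}[1]{\left\llbracket#1\right\rrbracket}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\rmC}{\mathrm C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fh}{\mathfrak h}
\newcommand{\bn}{\mathbf n}
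\newcommand{\proj}{\mathsf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\din}{\rho^{\rm in}}
\newcommand{\dout}{\rho^{\rm out}}
\newcommand{\nablaS}{\nabla_{\!\Sph}}
\newcommand{\DeltaS}{\Delta_{\Sph}}
\newcommand{\divS}{\operatorname{div}_{\Sph}}
\newcommand{\We}{\operatorname{We}}
\newcommand{\Otwo}{\mathrm O(2)}

\title{A short construction of spiralling bubbles and drops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A bubble can travel along a spiral although no horizontal direction is preferred. Gebhard, Niebel and Seis recently proved that the two-phase Euler equations with surface tension have such solutions, for every density ratio and every small Weber number. We give a short proof of their theorem, including the asymptotics of the shape, the angular velocity and the centroid, and the local uniqueness of the branch.

A half-turn symmetry takes the place of the variational structure. The linearised operator is obtained in closed form, and one bifurcation argument covers all density ratios. At the resonant ratios, the required nondegeneracy is read off from a single denominator.
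\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Leonardo da Vinci recorded that air need not rise through water along a straight line, and the sideways motion of bubbles now goes by the name of Leonardo's paradox \cite{Prosperetti}. Zigzag and spiral paths were studied, among others, by Saffman \cite{Saffman}. For an inviscid liquid, Benjamin \cite{Benjamin} described steady spiralling within a spheroidal approximation, and Meiron \cite{Meiron} suggested that exact motions of this kind might exist.

Gebhard, Niebel and Seis \cite{GNS} have confirmed this. They consider \emph{relative equilibria}, that is, flows which are steady in a frame performing a screw motion. In informal terms their main result reads as follows.

\begin{theorem}[\cite{GNS}]\label{thm:informal}
Fix an inner density $\din\ge0$, an outer density $\dout>0$, a surface tension $\sigma>0$ and a volume. For every small positive Weber number, the two-phase Euler equations have a branch of near-spherical relative equilibria of that volume whose centroids move on circular helices. Near the $(2,1)$ Rayleigh--Lamb frequency, the branch is locally unique up to rotations about and translations along the screw axis.
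\end{theorem}

The purpose of this paper is to give a simpler proof of the precise form of this result, Theorem~\ref{thm:main} below. No statement of \cite{GNS} is used in the proof. The rigidity theorem for $\sigma=0$ in that paper is a separate result, which we do not discuss.

\subsection*{The two-phase Euler equations}
A bounded body of fluid of density $\din$ is surrounded by a fluid of density $\dout$, and there is no gravity. In each phase the velocity is irrotational and satisfies
\[
\rho(\partial_tu+u\cdot\nabla u)+\nabla p=0,\qquad \operatorname{div}u=0 .
\]
The interface is a topological sphere that moves with the normal velocity of both fluids, and $\jump p=\sigma H$ on it. Here $\jump f=f^{\rm in}-f^{\rm out}$, and $H$ is the surface divergence of the outer unit normal $n$. The kinetic energy is finite. If $\din=0$, the inner flow is disregarded and the inner pressure is constant.

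\subsection*{The overdetermined free boundary problem}
Let $\cR_\theta$ be the rotation by $\theta$ about the $e_3$-axis. The frame $x=\cR_{\alpha t}y+tVe_3$ moves with the velocity field
\[
W(y):=\alpha e_3\times y+Ve_3 .
\]
We look for a domain $\Omega$ with boundary $\Gamma$, a potential $\phi$ with restrictions $\phi^{\rm in}$ and $\phi^{\rm out}$ to the two phases, and a constant $c$ such that
\begin{equation}\label{eq:problem}
\begin{gathered}
\Delta\phi=0\ \text{ in }\R^3\setminus\Gamma,\qquad
\partial_n\phi^{\rm in}=\partial_n\phi^{\rm out}=W\cdot n\ \text{ on }\Gamma,\\
\jump{\rho F}+\sigma H=c\ \text{ on }\Gamma,\\
\phi^{\rm out}\to0\ \text{ at infinity},\qquad
\nabla\phi^{\rm out}\in \mathrm L^2,\qquad
\abs\Omega=\tfrac{4\pi}3R^3,
\end{gathered}
\end{equation}
where
\begin{equation}\label{eq:F}
F:=\tfrac12\abs{\nabla\phi-Ve_3}^2+\alpha\,y\cdot(e_3\times\nabla\phi)
=\tfrac12\abs{\nabla\phi}^2-W\cdot\nabla\phi+\tfrac12V^2 .
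\end{equation}
This system describes exactly the relative equilibria. Indeed, at fixed $x$ the time derivative of $\phi(y)$ is $-W\cdot\nabla\phi$. Euler's equation therefore says that $p+\rho F$ is spatially constant in each phase, and the two conditions on $\Gamma$ are the kinematic condition and the pressure jump.

\subsection*{Parameters and main result}
The Weber number, the density ratio and the $(2,1)$ Rayleigh--Lamb frequency \cite[Art.~275]{Lamb} are
\[
\We:=\frac{\dout RV^2}{\sigma},\qquad
\tau:=\frac{\din}{\dout},\qquad
\alpha_*:=\left(\frac{24\sigma}{R^3(3\din+2\dout)}\right)^{1/2}.
\]
We write $\omega=(X,Y,Z)$ for points of $\Sph$ and $P_2:=(3Z^2-1)/2$. The asymptotics involve
\begin{align}
h_{11}&:=-\sqrt{6(3\tau+2)}\,Y\left[\frac3{40(2\tau+1)}+\frac5{22\tau+14}\Bigl(Z^2-\frac15\Bigr)\right],\label{eq:h11}\\
\gamma_{21}&:=-\frac{3(1188\tau^3+6605\tau^2+5601\tau+1156)}{280(2\tau+1)(3\tau+2)(11\tau+7)}.\label{eq:gamma21}
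\end{align}
A solution is called \emph{centred} if its centroid $\bar y$ satisfies $\bar y\cdot e_3=0$.

\begin{theorem}[{\cite[Theorem~1.2]{GNS}}]\label{thm:main}
Let $\din\ge0$ and $\dout,\sigma>0$. There are $\We_0,\eta>0$, depending only on $\tau$, such that the following holds whenever $V\ge0$, $R>0$, $\We<\We_0$ and $\abs s\le\eta\sqrt{\We}$. Problem \eqref{eq:problem} has a smooth centred solution with boundary $\{R(1+h(\omega))\omega:\omega\in\Sph\}$ and angular velocity $\alpha>0$, for which
\begin{align*}
h&=-\frac3{16}\We P_2+sXZ+s\sqrt{\We}\,h_{11}+O_{\rmC^4(\Sph)}(s^2+\We^2),\\
\frac\alpha{\alpha_*}&=1+\frac{\gamma_{21}}8\We+O(s^2+\We^{3/2}),\\
\frac{\bar y}R&=-\frac{3\sqrt{6(3\tau+2)}}{40(2\tau+1)}\,s\sqrt{\We}\,e_2+O(s^2+\abs s\We).
\end{align*}
If $s\ne0$, the centroid is off the axis and moves on a circular helix. If $s=0$, the solution is axisymmetric and its centroid moves along the axis.

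For fixed $V$ and for $\alpha$ near $\alpha_*$, the non-axisymmetric branch is locally unique among centred radial graphs of the given volume, up to rotations about the $e_3$-axis. The axisymmetric shape is locally unique as well, and it is a solution for every $\alpha$.
\end{theorem}

The uniqueness neighbourhoods are specified in Theorem~\ref{thm:dimensionless}. As in \cite{GNS}, they are independent of $\We$ unless $\tau$ belongs to the set of \emph{resonant} ratios
\[
\cO:=\left\{0,\frac2{77},\frac27,\frac{23}{60},\frac{10}9,\frac{46}{27}\right\}.
\]
For $\tau\notin\cO$ the branch also exists on an interval of $s$ that is independent of $\We$.

\subsection*{Idea of the construction}
Solving for the potentials turns \eqref{eq:problem} into an equation for $h$. At the sphere, with $\alpha=\alpha_*$ and $V=0$, its linearisation vanishes on $XZ$ and $YZ$. For $\tau\in\cO$ it also vanishes on a second plane of spherical harmonics. The proof in \cite{GNS} treats solutions as critical points on a constraint manifold and distinguishes three regimes of $\tau$. Four observations shorten the argument.

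First, the half-turn about the $e_2$-axis reverses $W$. Since $F$ is quadratic in $(W,\phi)$, the half-turn is a symmetry of the problem, although no reflection is when $\alpha V\neq0$. It makes the bifurcation equation scalar and removes the multiplier of the centring condition. These are the two tasks performed by the variational structure in \cite{GNS}. Local uniqueness still holds among all centred graphs, symmetric or not.

Second, only two linearisations are needed: at the sphere with any speed, and at an axisymmetric surface with zero speed. Both have closed forms, in which the two phases are easy to carry along together.

Third, the reduced equation has no quadratic terms. At a resonance we can therefore rescale the whole kernel by the same factor $V$, and the result is a bifurcation from a simple eigenvalue, as in the nonresonant case.

Fourth, the eigenvalue is simple provided that two rational numbers differ. We do not need to evaluate them, because a certain prime power divides the denominator of only one of the two.

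\subsection*{Mathematical context}
The formulation, the list of resonances and the mechanism that resolves them are due to \cite{GNS}. The mechanism is that translation separates the two critical frequencies at order $V^2$, while rotational symmetry makes the forcing of the second mode weak. The scales $s\sim V$ and $\alpha-\alpha_*\sim V^2$ and the use of second-order eigenvalue perturbation also come from there. The axisymmetric branch was first constructed by Meyer, Niebel and Seis \cite{MNS}.

Using a reflection in $\Otwo$ to obtain a scalar equation is a standard device \cite{GSS}, and our final step is the argument of Crandall and Rabinowitz \cite{CR}. Rotating drops without translation were obtained from simple eigenvalues in \cite{BJL} and, by variational methods, from multiple eigenvalues in \cite{BLL}. The factorised operator in Lemma~\ref{lem:translation} has the form familiar from linearised water waves \cite{Lannes}. In Lemma~\ref{lem:oblate} we expand a boundary operator by testing it on explicit harmonic functions, as Craig and Sulem \cite{CS} do in the flat case.

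\section{Functional-analytic and geometric setup}

\subsection{Nondimensionalisation}
We measure lengths in units of $R$ and velocities in units of $\sqrt{\sigma/(\dout R)}$. This leaves $h$ and $\alpha/\alpha_*$ unchanged, so we may assume from now on that
\[
R=\sigma=\dout=1,\qquad \din=\tau,\qquad V^2=\We,\qquad \alpha_*^2=\frac{24}{3\tau+2}.
\]
Constants may depend on $\tau$.

\subsection{The Bernoulli map}
We work in the H\"older spaces
\[
\cX:=\rmC^{4,1/2}(\Sph),\qquad \cY:=\rmC^{2,1/2}(\Sph),
\]
and use the following facts from Schauder theory \cite{ADN}, \cite[Chapter~6]{GT}. Let $k\ge2$.
\begin{enumerate}[(S1)]
\item The operator $1-\DeltaS$ is an isomorphism from $\rmC^{k,1/2}(\Sph)$ to $\rmC^{k-2,1/2}(\Sph)$. The Robin operator $u\mapsto(\Delta u,(\partial_ru+u)|_{\Sph})$ is an isomorphism from $\rmC^{k,1/2}(\overline{B_1})$ to $\rmC^{k-2,1/2}(\overline{B_1})\times\rmC^{k-1,1/2}(\Sph)$.
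\item A $\rmC^{2,1/2}$ solution of a linear second-order elliptic equation on $\Sph$, with coefficients and right-hand side in $\rmC^{k-2,1/2}$, lies in $\rmC^{k,1/2}$. A harmonic function that is $\rmC^{2,1/2}$ up to a $\rmC^{k,1/2}$ boundary, with normal derivative in $\rmC^{k-1,1/2}$, is $\rmC^{k,1/2}$ up to that boundary.
\end{enumerate}

For small $h\in\cX$ let $\Omega_h:=\{r\omega:0\le r<1+h(\omega)\}$ and $\Gamma_h:=\partial\Omega_h$. Functions on $\Gamma_h$ are regarded as functions of $\omega$. The vector
\[
\bn_h:=\omega-\frac{\nablaS h}{1+h}
\]
is normal to $\Gamma_h$, and $n\dd S=(1+h)^2\bn_h\dd\omega$. Put $J:=((1+h)^2+\abs{\nablaS h}^2)^{1/2}$. Taking the divergence of the $0$-homogeneous extension of $n$, we find
\begin{equation}\label{eq:H}
H(h)=\frac2J-\frac1{1+h}\divS\frac{\nablaS h}J
=2-(\DeltaS+2)h+2h(h+\DeltaS h)+O_{\cY}(\norm h_\cX^3).
\end{equation}

\begin{lemma}\label{lem:neumann}
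Let $h\in\cX$ be small and $g\in\rmC^{3,1/2}(\Sph)$. There are unique harmonic functions $u^{\rm in}$ inside and $u^{\rm out}$ outside $\Gamma_h$, of class $\rmC^{4,1/2}$ up to $\Gamma_h$, such that $u^{\rm out}\to0$ at infinity and
\[
\bn_h\cdot\nabla u^{\rm in}+\int_{\Sph}u^{\rm in}|_{\Gamma_h}\dd\omega=g,
\qquad \bn_h\cdot\nabla u^{\rm out}=g\qquad\text{on }\Gamma_h .
\]
Their boundary values in $\cX$ and the boundary values of their gradients in $\rmC^{3,1/2}$ are linear in $g$ and smooth in $(h,g)$. Moreover, $\nabla u^{\rm out}\in\mathrm L^2$, and the integral term vanishes if $\int_{\Sph}(1+h)^2g\dd\omega=0$.
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth cut-off that equals $0$ near $0$ and $1$ near $1$. Pull the inner problem back to $B_1$ by $x\mapsto(1+\chi(\abs x)h(x/\abs x))x$. The coefficients of the equation involve at most two derivatives of $h$, and those of the boundary condition at most one. We thus obtain operators
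\[
\rmC^{4,1/2}(\overline{B_1})\longrightarrow\rmC^{2,1/2}(\overline{B_1})\times\rmC^{3,1/2}(\Sph)
\]
that depend smoothly on $h$. At $h=0$ the operator is a compact perturbation of the Robin operator, and it is injective by Green's identity. Hence it is invertible for small $h$, with smoothly varying inverse.

For the outer problem write $u^{\rm out}(y)=\abs y^{-1}\tilde u(y/\abs y^2)$. Then $u^{\rm out}$ is harmonic and decays if and only if $\tilde u$ is harmonic in $\Omega_{\tilde h}$, where $1+\tilde h=(1+h)^{-1}$. At $h=0$ the boundary condition reads $-(\partial_r\tilde u+\tilde u)=g$, so the same argument applies. This representation also gives $\nabla u^{\rm out}=O(\abs y^{-2})$. The last claim holds because $\nabla u^{\rm in}$ has zero flux through $\Gamma_h$.
\end{proof}

We define the Neumann-to-Dirichlet operators $N^{\rm in/out}_hg:=u^{\rm in/out}|_{\Gamma_h}$. At $h=0$ they are symmetric in $\mathrm L^2$, by Green's identity. On spherical harmonics of degree $\ell\ge1$ they act as multiplication by $1/\nu$, where
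\begin{equation}\label{eq:nu}
\nu=\ell\ \text{ inside},\qquad \nu=-\ell-1\ \text{ outside}.
\end{equation}

Since $\operatorname{div}W=0$, the datum $g=W\cdot\bn_h$ yields the potentials in \eqref{eq:problem}, which are unique up to a constant inside. Put $\psi:=\phi-Vy_3$ and $\partial_\varphi:=(e_3\times y)\cdot\nabla$. In each phase,
\begin{equation}\label{eq:psi}
\bn_h\cdot\nabla\psi=-\alpha\partial_\varphi h\ \text{ on }\Gamma_h,
\qquad F=\tfrac12\abs{\nabla\psi}^2-\alpha\partial_\varphi\psi .
\end{equation}
The \emph{Bernoulli map}
\[
\cB(h,\alpha,V):=H(h)+(\tau F^{\rm in}-F^{\rm out})|_{\Gamma_h}\in\cY
\]
is smooth by Lemma~\ref{lem:neumann}. The domain $\Omega_h$ solves \eqref{eq:problem} if and only if it has the right volume and $\cB$ is constant.

If $h$ is axisymmetric, then $\psi^{\rm in}$ is constant, while $\psi^{\rm out}$ is axisymmetric, independent of $\alpha$ and linear in $V$. Consequently,
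\begin{equation}\label{eq:axi}
\cB(h,\alpha,V)\text{ depends only on $h$ and $V^2$ if $h$ is axisymmetric.}
\end{equation}

\subsection{Symmetries and constraints}
The rotations $\cR_\theta$ and the half-turn
\[
\kappa(y_1,y_2,y_3):=(-y_1,y_2,-y_3)
\]
generate a copy of $\Otwo$, which acts on functions by $h\mapsto h\circ Q^{-1}$. Let $\Pi$ be the $\mathrm L^2$-orthogonal projection onto $\{1,Z\}^\perp$. We store the two constraints in the two modes that $\Pi$ removes:
\begin{gather*}
\cG(h,\alpha,V):=\Pi\cB(h,\alpha,V)+\cV(h)+\cC(h)Z,\\
\cV(h):=\abs{\Omega_h}-\frac{4\pi}3=\frac13\int_{\Sph}\bigl((1+h)^3-1\bigr)\dd\omega,\qquad
\cC(h):=\int_{\Omega_h}y_3\dd y=\frac14\int_{\Sph}(1+h)^4Z\dd\omega .
\end{gather*}

\begin{lemma}\label{lem:symmetry}
The maps $\cB$ and $\cG$ are $\Otwo$-equivariant. Every centred solution with small $h\in\cX$ is a zero of $\cG$. Conversely, every small $\kappa$-invariant zero of $\cG$ is a centred solution, and it is of class $\rmC^\infty$.
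\end{lemma}

\begin{proof}
We have $W(Qy)=\pm QW(y)$, with the plus sign for $Q=\cR_\theta$ and the minus sign for $Q=\kappa$. The potentials of $Q\Omega_h$ are therefore $\pm\phi\circ Q^{-1}$. The last expression in \eqref{eq:F} is unchanged when $W$ and $\phi$ both change sign, so $\cB$ is equivariant. So is $\cG$, because $\kappa$ changes the sign of both $\cC$ and $Z$.

The equation $\cG=0$ means that $\cV=\cC=0$ and $\cB=c+dZ$ for some $c,d\in\R$. If $h$ is $\kappa$-invariant, then so is $\cB$, and $d=0$.

Finally, suppose that a solution $h$ lies in $\rmC^{k,1/2}$ with $k\ge4$. By (S2), $\nabla\phi|_{\Gamma_h}$ lies in $\rmC^{k-1,1/2}$, and hence so does $H(h)$. By \eqref{eq:H} this is an elliptic equation for $h$ with coefficients in $\rmC^{k-1,1/2}$. Thus $h\in\rmC^{k+1,1/2}$, and we may iterate.
\end{proof}

\section{Shape calculus}

Linear operators are extended to complex functions, and $\avg{f,g}:=\int_{\Sph}f\bar g\dd\omega$. A function $f$ has \emph{weight} $m$ if $f\circ\cR_\theta=e^{im\theta}f$. Fix $m\ge1$, and let $Y_\ell=Y_\ell^m$, $\ell\ge m$, be the normalised spherical harmonics of weight $m$. They satisfy the classical recursion
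\begin{equation}\label{eq:rec}
ZY_\ell=a_{\ell+1}Y_{\ell+1}+a_\ell Y_{\ell-1},\qquad a_n:=\left(\frac{n^2-m^2}{4n^2-1}\right)^{1/2}.
\end{equation}
Here $a_m=0$, and all terms that refer to degree $m-1$ are omitted. Applying $\DeltaS$ to \eqref{eq:rec} gives $\nablaS Z\cdot\nablaS Y_\ell=-\ell a_{\ell+1}Y_{\ell+1}+(\ell+1)a_\ell Y_{\ell-1}$, and therefore
\begin{equation}\label{eq:div}
\divS(Y_\ell\nablaS Z)=-(\ell+2)a_{\ell+1}Y_{\ell+1}+(\ell-1)a_\ell Y_{\ell-1}.
\end{equation}
We also need
\begin{equation}\label{eq:I}
I:=\avg{P_2Y_\ell,Y_\ell}=\tfrac32(a_\ell^2+a_{\ell+1}^2)-\tfrac12,
\qquad \avg{\nablaS P_2\cdot\nablaS Y_\ell,Y_\ell}=3I .
\end{equation}
In the second identity the integrand equals $\frac12\nablaS P_2\cdot\nablaS\abs{Y_\ell}^2$, and $\DeltaS P_2=-6P_2$.

\subsection{Axisymmetric surfaces at zero speed}

\begin{lemma}\label{lem:oblate}
If $h$ is small and axisymmetric, then
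\begin{equation}\label{eq:rot}
D_h\cB(h,\alpha,0)=DH(h)+\alpha^2\partial_\varphi(\tau N_h^{\rm in}-N_h^{\rm out})\partial_\varphi .
\end{equation}
The operator $\dot L:=\frac{\mathrm d}{\mathrm dt}\big|_{t=0}D_h\cB(tP_2,\alpha,0)$ satisfies
\begin{equation}\label{eq:Ldot}
\avg{\dot LY_\ell,Y_\ell}=-I\left[2(\ell^2+\ell+4)+\alpha^2m^2\left(\tau\frac{\ell+3}{\ell^2}+\frac{\ell-2}{(\ell+1)^2}\right)\right].
\end{equation}
\end{lemma}

\begin{proof}
For $V=0$, the Neumann datum on $\Gamma_{h+t\xi}$ is $-t\alpha\partial_\varphi\xi$. Let $u$ be the solution on $\Gamma_h$ with datum $\partial_\varphi\xi$. By Lemma~\ref{lem:neumann} and \eqref{eq:psi}, the boundary value of $F$ is $t\alpha^2(\partial_\varphi u)|_{\Gamma_h}+O(t^2)$. Since $\partial_\varphi$ is tangent to $\Gamma_h$, this proves \eqref{eq:rot}.

By \eqref{eq:H}, the curvature contributes
\[
4P_2Y_\ell+2P_2\DeltaS Y_\ell+2Y_\ell\DeltaS P_2=-2(\ell^2+\ell+4)P_2Y_\ell
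\]
to $\dot LY_\ell$. For either phase, take $\nu$ from \eqref{eq:nu} and consider the harmonic function $u=r^\nu Y_\ell$. On $\Gamma_{tP_2}$ it has mean zero, and up to $O(t^2)$,
\[
u=Y_\ell+t\nu P_2Y_\ell,\qquad
\bn_{tP_2}\cdot\nabla u=\nu Y_\ell+t\bigl(\nu(\nu-1)P_2Y_\ell-\nablaS P_2\cdot\nablaS Y_\ell\bigr).
\]
The operator $N_{tP_2}=N_0+t\dot N+O(t^2)$ maps the second function to the first. Comparing the terms of order $t$ and using \eqref{eq:I}, we get
\[
\nu\avg{\dot NY_\ell,Y_\ell}+\frac{\nu(\nu-1)-3}\nu I=\nu I,
\qquad\text{that is,}\qquad
\avg{\dot NY_\ell,Y_\ell}=\frac{\nu+3}{\nu^2}I .
\]
As $N_{tP_2}$ preserves weights, the two factors $\partial_\varphi$ in \eqref{eq:rot} produce $-m^2$. This gives \eqref{eq:Ldot}.
\end{proof}

\subsection{The translating sphere}
At $h=0$ the outer function $\psi$ is $\psi_0=-V(r+\frac12r^{-2})Z$. Its gradient on $\Sph$ is the tangential field $U:=-\frac32V\nablaS Z$. Since $\abs{\nablaS Z}^2=1-Z^2$,
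\begin{equation}\label{eq:B0}
\cB(0,\alpha,V)=2-\tfrac12\abs U^2=2-\tfrac34V^2+\tfrac34V^2P_2 .
\end{equation}
We introduce the transport operator of the relative flow and its adjoint,
\[
T\xi:=-\alpha\partial_\varphi\xi+U\cdot\nablaS\xi,\qquad
T^*\xi=\alpha\partial_\varphi\xi-\divS(\xi U).
\]

\begin{lemma}\label{lem:translation}
On spherical harmonics,
\begin{equation}\label{eq:closed}
D_h\cB(0,\alpha,V)=-(\DeltaS+2)+\tau\alpha^2\partial_\varphi N_0^{\rm in}\partial_\varphi+TN_0^{\rm out}T^*+\abs U^2 .
\end{equation}
If we write this operator as $L_0+VL_1+V^2L_2$, then
\begin{gather}
L_1Y_\ell=-ib_{\ell+1}Y_{\ell+1}+ib_\ell Y_{\ell-1},\qquad b_n:=\frac32\alpha m\frac{2n-1}na_n,\label{eq:L1}\\
\avg{L_2Y_\ell,Y_\ell}=\frac94\left[1-(\ell+3)a_{\ell+1}^2-\Bigl(1+\frac{(\ell-1)^2}\ell\Bigr)a_\ell^2\right].\label{eq:L2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:psi}, $F^{\rm in}$ does not depend on $V$. The first two terms in \eqref{eq:closed} are thus given by \eqref{eq:H} and Lemma~\ref{lem:oblate}. For the outer phase, note that $\partial_\varphi\psi_0=0$ and that on $\Sph$
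\[
\partial_r\psi_0=0,\qquad \partial_r^2\psi_0=-3VZ=-\divS U,\qquad \partial_r\tfrac12\abs{\nabla\psi_0}^2=-\abs U^2 .
\]
Let $\xi$ be a real spherical harmonic, and let $u$ be the decaying harmonic function with $\partial_ru=-T^*\xi$ on $\Sph$. It is a finite sum of solid harmonics, so it is defined on $\R^3\setminus\{0\}$. On $\Gamma_{t\xi}$ we have
\[
\bn_{t\xi}\cdot\nabla(\psi_0+tu)=t\bigl(\partial_ru-\xi\divS U-U\cdot\nablaS\xi\bigr)+O(t^2)=-t\alpha\partial_\varphi\xi+O(t^2).
\]
By \eqref{eq:psi} and Lemma~\ref{lem:neumann}, $\nabla\psi^{\rm out}=\nabla(\psi_0+tu)+O(t^2)$ there. Hence
\[
F^{\rm out}|_{\Gamma_{t\xi}}=\tfrac12\abs U^2+t\bigl(T(u|_{\Sph})-\abs U^2\xi\bigr)+O(t^2).
\]
Since $u|_{\Sph}=-N_0^{\rm out}T^*\xi$, we obtain \eqref{eq:closed}.

The matrix entries of $TN_0^{\rm out}T^*$ are $\avg{N_0^{\rm out}T^*Y_\ell,T^*Y_n}$, and by \eqref{eq:div},
\[
T^*Y_\ell=i\alpha mY_\ell+\tfrac32V\bigl(-(\ell+2)a_{\ell+1}Y_{\ell+1}+(\ell-1)a_\ell Y_{\ell-1}\bigr).
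\]
Terms linear in $V$ occur only for $n=\ell\pm1$. The entry for $n=\ell+1$ is
\[
-\tfrac32i\alpha mVa_{\ell+1}\Bigl(\frac\ell{\ell+1}+1\Bigr)=-iVb_{\ell+1},
\]
and the matrix is Hermitian. This proves \eqref{eq:L1}. The coefficient of $V^2$ for $n=\ell$ is $-\frac94\bigl[(\ell+2)a_{\ell+1}^2+\frac{(\ell-1)^2}\ell a_\ell^2\bigr]$. The term $\abs U^2$ adds $\frac94(1-a_{\ell+1}^2-a_\ell^2)$, which gives \eqref{eq:L2}.
\end{proof}

\section{Linear analysis at the round sphere}

By \eqref{eq:H} and \eqref{eq:rot}, the operator $L_0=D_h\cB(0,\alpha,0)$ multiplies the harmonics of degree $\ell\ge1$ and weight $\pm m$, $0\le m\le\ell$, by
\[
\lambda_{\ell m}(\alpha)=k_\ell-\alpha^2m^2\Bigl(\frac\tau\ell+\frac1{\ell+1}\Bigr),\qquad k_\ell:=(\ell-1)(\ell+2).
\]
The operator $D_h\cG(0,\alpha,0)$ has the same eigenvalues, except that it multiplies $1$ by $4\pi$ and $Z$ by $4\pi/3$. Let $K_{\ell m}$ be the real plane spanned by the real and imaginary parts of $Y_\ell^m$. Thus $K_{21}$ is spanned by $XZ$ and $YZ$.

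\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c||c|c|c|c|c}
(\ell,m)&\tau&\alpha_*^2m^2&\lambda_{\ell-1,m}(\alpha_*)&\lambda_{\ell+1,m}(\alpha_*)&11\tau+7&q\\\hline
(5,4)&10/9&72&-82/5&344/21&173/9&173\\
(6,5)&2/7&210&-19&537/28&71/7&71\\
(7,6)&0&432&-152/7&22&7&49\\
(8,8)&46/27&216&&1148/45&695/27&139\\
(9,9)&23/60&4320/7&&10872/385&673/60&673\\
(10,10)&2/77&1155&&1365/44&51/7&17
\end{array}
\]
\caption{The resonances. The last five columns are used in Lemma~\ref{lem:split}.}\label{tab}
\end{table}

\begin{lemma}\label{lem:kernel}
The kernel $K$ of $D_h\cG(0,\alpha_*,0)$ is $K_{21}$ if $\tau\notin\cO$. If $\tau\in\cO$, it is $K_{21}\oplus K_{\ell m}$ with $(\ell,m)$ as in Table~\ref{tab}. In both cases the operator maps $\cX\cap K^\perp$ isomorphically onto $\cY\cap K^\perp$.
\end{lemma}

\begin{proof}
The operator is symmetric and diagonal, so $K$ is spanned by the harmonics with eigenvalue zero, and the range lies in $K^\perp$. By \eqref{eq:rot}, it differs from $1-\DeltaS$ by an operator with values in $\rmC^{3,1/2}$, which embeds compactly in $\cY$. It therefore has index zero, and the last claim follows.

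At $\alpha_*$ we have $\lambda_{11}<0$, $\lambda_{21}=0$, $\lambda_{22}=-12$, and $\lambda_{\ell0}>0$ for $\ell\ge2$. For $\ell\ge3$ and $m\ge1$, the equation $\lambda_{\ell m}(\alpha_*)=0$ reads
\[
\frac{k_\ell}{m^2}=\frac{3\tau}{3\tau+2}\cdot\frac8\ell+\frac2{3\tau+2}\cdot\frac{12}{\ell+1}.
\]
As $\tau$ runs through $[0,\infty)$, the right-hand side decreases strictly from $12/(\ell+1)$ towards $8/\ell$. So there is a solution $\tau$, and then only one, exactly if
\[
\frac{(\ell+1)k_\ell}{12}\le m^2<\frac{\ell k_\ell}8 .
\]
For $\ell\ge11$ the lower bound exceeds $\ell^2$. For $\ell=3,\dots,10$ the intervals are
\[
[\tfrac{10}3,\tfrac{15}4),\ [\tfrac{15}2,9),\ [14,\tfrac{35}2),\ [\tfrac{70}3,30),\ [36,\tfrac{189}4),\ [\tfrac{105}2,70),\ [\tfrac{220}3,99),\ [99,135).
\]
With $m\le\ell$ this leaves the six pairs in the table. The corresponding values of $\tau$ are distinct.
\end{proof}

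\section{Lyapunov--Schmidt reduction and the axisymmetric branch}

Let $\proj$ be the $\mathrm L^2$-orthogonal projection onto $K$. By Lemma~\ref{lem:kernel} and the implicit-function theorem, for $(v,\alpha,V)\in K\times\R^2$ near $(0,\alpha_*,0)$ there is a unique small $h=\fh(v,\alpha,V)\in\cX$ with
\[
\proj h=v,\qquad (1-\proj)\cG(h,\alpha,V)=0 .
\]
The map $\fh$ is smooth, and it is $\Otwo$-equivariant by uniqueness. The small zeros of $\cG$ thus correspond to the zeros of the smooth equivariant map
\[
\Phi(v,\alpha,V):=\cG(\fh(v,\alpha,V),\alpha,V)\in K .
\]

\subsection{The axisymmetric translating branch}

\begin{lemma}\label{lem:axi}
The function $h_V:=\fh(0,\alpha,V)$ is $\Otwo$-invariant and independent of $\alpha$. It is a centred solution for every $\alpha\in\R$, and it is the only small axisymmetric one. Moreover,
\[
h_V=-\tfrac3{16}V^2P_2+O_\cX(V^4).
\]
\end{lemma}

\begin{proof}
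By equivariance, $\fh(0,\alpha,V)$ and $\Phi(0,\alpha,V)$ are invariant. As $K$ contains no nonzero axisymmetric function, $\Phi(0,\alpha,V)=0$. So $\fh(0,\alpha,V)$ is a centred solution by Lemma~\ref{lem:symmetry}.

Any small axisymmetric centred solution $h$ satisfies $\proj h=0$. By \eqref{eq:axi}, it remains a solution if $\alpha$ is changed or $V$ is replaced by $-V$. Hence $h=\fh(0,\alpha_*,\pm V)$, which proves uniqueness and shows that $h_V$ is independent of $\alpha$ and even in $V$. Finally, $h_0=0$, and by \eqref{eq:B0} the coefficient of $V^2$ in $h_V$ is $-\frac34P_2/\lambda_{20}=-\frac3{16}P_2$.
\end{proof}

\subsection{Linearisation along the translating branch}
We write $v=z\in\CC$ if $\tau\notin\cO$ and $v=(z,w)\in\CC^2$ if $\tau\in\cO$. Here $z$ stands for $(\operatorname{Re}z)XZ+(\operatorname{Im}z)YZ$, and $w$ is a coordinate on the second plane $K_{\ell m}$. Since $\kappa\cR_\theta\kappa=\cR_{-\theta}$, the half-turn acts on that plane as a reflection. We can therefore choose $w$ so that the action is
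\begin{equation}\label{eq:action}
\cR_\theta:(z,w)\mapsto(e^{i\theta}z,e^{im\theta}w),\qquad \kappa:(z,w)\mapsto(\bar z,\bar w).
\end{equation}
The derivative $D_v\Phi(0,\alpha,V)$ commutes with \eqref{eq:action}. Hence it acts on each plane $K_{\ell m}\subset K$, including $K_{21}$, as a real scalar $\mu_{\ell m}(\alpha,V)$.

\begin{lemma}\label{lem:mu}
For each plane $K_{\ell m}\subset K$,
\begin{equation}\label{eq:mu}
\mu_{\ell m}(\alpha,V)=k_\ell\Bigl(1-\frac{\alpha^2}{\alpha_*^2}\Bigr)+\gamma_{\ell m}V^2+O\bigl(V^2\abs{\alpha-\alpha_*}+\abs V^3\bigr),
\end{equation}
where, with all terms evaluated at $\alpha_*$,
\begin{equation}\label{eq:gamma}
\gamma_{\ell m}=-\frac3{16}\avg{\dot LY_\ell,Y_\ell}+\avg{L_2Y_\ell,Y_\ell}-\frac{b_\ell^2}{\lambda_{\ell-1,m}}-\frac{b_{\ell+1}^2}{\lambda_{\ell+1,m}} .
\end{equation}
For $(\ell,m)=(2,1)$ this is the number \eqref{eq:gamma21}, and
\begin{equation}\label{eq:Dh}
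D_v\fh(0,\alpha,V)[XZ]=XZ+Vh_{11}+O_\cX\bigl(\abs V\abs{\alpha-\alpha_*}+V^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The function $\xi:=D_v\fh(0,\alpha,V)Y_\ell$ has weight $m$ and satisfies $\proj\xi=Y_\ell$ and $D_h\cG(h_V,\alpha,V)\xi=\mu_{\ell m}Y_\ell$. Since $h_V$ is axisymmetric and $m\neq0$, the derivatives of $\cV$ and $\cC$ vanish on $\xi$. Also, $D_h\cB(h_V,\alpha,V)\xi$ has weight $m$, so $\Pi$ may be dropped. By Lemma~\ref{lem:axi} and Taylor's formula,
\begin{equation}\label{eq:eig}
\bigl(L_0+VL_1+V^2(L_2-\tfrac3{16}\dot L)+O(V^3)\bigr)\xi=\mu_{\ell m}Y_\ell .
\end{equation}
For $\alpha$ near $\alpha_*$ and $n\ne\ell$ we have $\lambda_{nm}(\alpha)\ne0$, by Lemma~\ref{lem:kernel}. Comparing the terms of order $1$ and $V$ in \eqref{eq:eig} and using \eqref{eq:L1}, we find
\[
\xi=Y_\ell+V\xi_1+O(V^2),\qquad
\xi_1=\frac{ib_{\ell+1}}{\lambda_{\ell+1,m}}Y_{\ell+1}-\frac{ib_\ell}{\lambda_{\ell-1,m}}Y_{\ell-1}.
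\]
Now pair \eqref{eq:eig} with $Y_\ell$. We have $\avg{L_0\xi,Y_\ell}=\lambda_{\ell m}(\alpha)=k_\ell(1-\alpha^2/\alpha_*^2)$ and $\avg{L_1Y_\ell,Y_\ell}=0$, while $\avg{L_1\xi_1,Y_\ell}$ gives the last two terms of \eqref{eq:gamma}. This proves \eqref{eq:mu}.

For $(\ell,m)=(2,1)$ and $\alpha=\alpha_*$, we have $a_2^2=\frac15$, $a_3^2=\frac8{35}$, $I=\frac17$ and
\[
b_2^2=\tfrac{81}{80}\alpha_*^2,\qquad b_3^2=\tfrac{10}7\alpha_*^2,\qquad
\lambda_{11}=-\frac{2\tau+1}2\alpha_*^2,\qquad \lambda_{31}=\frac{11\tau+7}{12}\alpha_*^2 .
\]
With \eqref{eq:Ldot} and \eqref{eq:L2}, formula \eqref{eq:gamma} becomes
\begin{equation}\label{eq:partial}
\gamma_{21}=\left(\frac{15}{28}+\frac{45\tau}{56(3\tau+2)}\right)-\frac{279}{280}+\frac{81}{40(2\tau+1)}-\frac{120}{7(11\tau+7)} .
\end{equation}
Over a common denominator this is \eqref{eq:gamma21}.

Finally, put $\zeta:=X+iY$. By \eqref{eq:rec}, the constant factor that turns $Y_2$ into $\zeta Z$ turns $a_2Y_1$ into $\zeta/5$ and $a_3Y_3$ into $\zeta(Z^2-\frac15)$. At $\alpha_*$ it therefore turns $\xi_1$ into
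\[
\frac{i\zeta}{\alpha_*}\left[\frac{30}{11\tau+7}\Bigl(Z^2-\frac15\Bigr)+\frac9{10(2\tau+1)}\right].
\]
Since $1/\alpha_*=\sqrt{6(3\tau+2)}/12$, the real part is \eqref{eq:h11}. This proves \eqref{eq:Dh}.
\end{proof}

\subsection{Separation of the resonant frequencies}
By \eqref{eq:mu}, the eigenvalue $\mu_{\ell m}$ vanishes at $\alpha^2/\alpha_*^2=1+V^2\gamma_{\ell m}/k_\ell+O(V^3)$. The next lemma shows that these values differ for the two planes in $K$.

\begin{lemma}\label{lem:split}
In each row of Table~\ref{tab}, $\gamma_{\ell m}/k_\ell\ne\gamma_{21}/4$.
\end{lemma}

\begin{proof}
Let $q$ be the prime power in the last column, and write all rational numbers in lowest terms. Those whose denominator is not divisible by $q$ form an additive group. The denominator of the last term in \eqref{eq:partial} is divisible by $q$, as the column $11\tau+7$ shows, and those of the other terms are not. So $q$ divides the denominator of $\gamma_{21}$. As $q$ is coprime to $k_\ell$, it suffices to show that $q$ does not divide the denominator of $\gamma_{\ell m}$.

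By \eqref{eq:I}, \eqref{eq:Ldot}, \eqref{eq:L1} and \eqref{eq:L2}, the denominators in \eqref{eq:gamma} are built from
\[
2,\quad \ell,\quad \ell+1,\quad 2\ell-1,\quad 2\ell+1,\quad 2\ell+3,
\]
the denominators of $\tau$ and $\alpha_*^2m^2$, and the numerators of $\lambda_{\ell\pm1,m}(\alpha_*)$. In the five rows with $\tau>0$, the prime $q$ divides none of these numbers. In the row $\tau=0$, the prime $7$ enters a denominator only through $(\ell-1)^2/\ell=36/7$ and $1/(\ell^2\lambda_{66})=-1/(7\cdot152)$. These occur in separate terms, so $49$ divides no denominator.
\end{proof}

\section{The spiralling branch}

All density ratios are now treated together. We set
\[
\eps:=1\ \text{ if }\tau\notin\cO,\qquad \eps:=V\ \text{ if }\tau\in\cO .
\]

\begin{theorem}\label{thm:dimensionless}
For every $\tau\ge0$ there are $V_0,s_0,\delta>0$ such that the following holds for $0\le V<V_0$.
\begin{enumerate}[(i)]
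\item For $\abs s\le s_0\eps$ there is a smooth, $\kappa$-invariant, centred solution $h(s,V)$ with angular velocity $\alpha(s,V)>0$. Its $K_{21}$-component is $sXZ$, and
\begin{align}
h(s,V)&=h_V+sXZ+sVh_{11}+O_\cX(s^2+\abs sV^2),\label{eq:hexp}\\
\alpha(s,V)/\alpha_*&=1+\tfrac18\gamma_{21}V^2+O(s^2+V^3),\label{eq:aexp}\\
\bar y&=-\frac{3\sqrt{6(3\tau+2)}}{40(2\tau+1)}\,sVe_2+O(s^2+\abs sV^2).\label{eq:yexp}
\end{align}
\item Let $h$ be a centred solution with angular velocity $\alpha>0$ such that
\begin{equation}\label{eq:nbhd}
\norm h_\cX<\delta,\qquad \norm{\proj h}_{\mathrm L^2}<\delta\eps,\qquad
\abs{\frac{\alpha^2}{\alpha_*^2}-1-\frac{\gamma_{21}}4V^2}<\delta\eps^2 .
\end{equation}
Then either $h=h_V$, or $h=h(s,V)\circ\cR_{-\theta}$ and $\alpha=\alpha(s,V)$ for unique $s\in(0,s_0\eps]$ and $\theta\in\R/2\pi\mathbb Z$.
\end{enumerate}
\end{theorem}

Since $\mathrm H^6(\Sph)\subset\cX$, part (ii) implies the uniqueness statements of \cite{GNS}. In the resonant case it allows a second component of order $V$, where \cite{GNS} requires order $V^2$.

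\subsection{Rescaling}
Suppose first that $\tau\in\cO$, so that $m\ge4$. Write $\Phi=(\Phi_1,\Phi_2)$ in the coordinates $(z,w)$. By \eqref{eq:action}, the Taylor expansion of $\Phi_1$ in $z,\bar z,w,\bar w$ contains only monomials of weight $1$, and that of $\Phi_2$ only monomials of weight $m$. The quadratic monomials have weights $0$, $\pm2$, $\pm m\pm1$ and $\pm2m$, so none of them occurs. A monomial of weight $m$ in $z,\bar z$ alone has degree at least $m$. Hence, uniformly in $(\alpha,V)$,
\begin{equation}\label{eq:cubic}
\Phi(v,\alpha,V)=(\mu_{21}z,\mu_{\ell m}w)+O(\abs v^3),\qquad \Phi_2(z,0,\alpha,V)=O(\abs z^4).
\end{equation}

For any $\tau\ge0$, and for $V$ of either sign, we now substitute
\begin{equation}\label{eq:scale}
v=\eps\hat v,\qquad \alpha^2=\alpha_*^2\bigl(1+\tfrac14\gamma_{21}V^2+\eps^2\beta\bigr),\qquad
\hat\Phi(\hat v,\beta,V):=\eps^{-3}\Phi(v,\alpha,V).
\end{equation}
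If $\tau\in\cO$, then $\Phi(v,\alpha,V)$ is a smooth function of $(\hat v,\beta,V)$, and it is $O(\abs V^3)$ by \eqref{eq:mu} and \eqref{eq:cubic}. So in all cases $\hat\Phi$ extends to a smooth equivariant map near the origin, and it vanishes for $\hat v=0$.

The derivative $D_{\hat v}\hat\Phi(0,\beta,V)$ is diagonal. Its entries are $M_1=\mu_{21}/\eps^2$ and, if $\tau\in\cO$, $M_2=\mu_{\ell m}/\eps^2$. By \eqref{eq:mu} and Lemma~\ref{lem:split},
\begin{equation}\label{eq:M}
M_1(\beta,0)=-4\beta,\qquad M_1(0,V)=O(\abs V^3/\eps^2),\qquad
M_2(0,0)=\gamma_{\ell m}-\tfrac14k_\ell\gamma_{21}\ne0 .
\end{equation}

\subsection{Construction and asymptotics of the branch}

\begin{proof}[Proof of Theorem~\ref{thm:dimensionless}]
Write $\hat v=(\hat z,\hat w)$. If $\tau\notin\cO$, the variable $\hat w$ is absent and Step~1 is void.

\emph{Step 1: the resonant mode.} Since $M_2(0,0)\ne0$, the equation $\hat\Phi_2=0$ has a unique small solution $\hat w=\hat w(\hat z,\beta,V)$. It is smooth and equivariant. By \eqref{eq:cubic},
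\begin{equation}\label{eq:w}
\abs{\hat w(\hat z,\beta,V)}\le C\bigl|\hat\Phi_2(\hat z,0,\beta,V)\bigr|\le C\abs V\abs{\hat z}^4 .
\end{equation}

\emph{Step 2: the angular velocity.} Let $\hat z=t$ be real. By equivariance under $\kappa$, both $\hat w(t,\beta,V)$ and $\hat\Phi_1(t,\hat w(t,\beta,V),\beta,V)$ are real. By equivariance under $\cR_\pi$, the latter is odd in $t$. It therefore equals $tA(t,\beta,V)$, where $A$ is smooth, real and even in $t$, and $A(0,\beta,V)=M_1(\beta,V)$. By \eqref{eq:M}, $A(0,0,0)=0$ and $\partial_\beta A(0,0,0)=-4$. So $A=0$ has a unique small solution $\beta=\beta(t,V)$ for $\abs t\le s_0$ and $\abs V<V_0$, and
\begin{equation}\label{eq:beta}
\abs{\beta(t,V)}\le C\abs{A(t,0,V)}\le C\bigl(t^2+\abs V^3/\eps^2\bigr).
\end{equation}

For $s=\eps t$, define $v$ and $\alpha=\alpha(s,V)>0$ by \eqref{eq:scale}, with $\beta=\beta(t,V)$ and $\hat v=(t,\hat w(t,\beta,V))$. Put $h(s,V):=\fh(v,\alpha,V)$. (If $\eps=0$, this is the sphere with $\alpha=\alpha_*$.) Then $h(s,V)$ is a zero of $\cG$, and it is $\kappa$-invariant because $v$ is. By Lemma~\ref{lem:symmetry} it is a smooth centred solution.

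\emph{Step 3: asymptotics.} Estimate \eqref{eq:beta} gives $\eps^2\beta=O(s^2+V^3)$, and \eqref{eq:aexp} follows. If $\tau\in\cO$, then \eqref{eq:w} gives $\eps\hat w=O(V^2t^4)=O(s^2)$. Thus $v=sXZ+O(s^2)$ in all cases, and
\[
h(s,V)=h_V+s\,D_v\fh(0,\alpha,V)[XZ]+O_\cX(s^2).
\]
Together with \eqref{eq:Dh} and \eqref{eq:aexp}, this proves \eqref{eq:hexp}.

The centroid is $\bar y=\frac3{16\pi}\int_{\Sph}(1+h)^4\omega\dd\omega$. It vanishes at $h=h_V$, by $\Otwo$-invariance. Since $h(s,V)-h_V=O(\abs s)$ and $h_V=O(V^2)$,
\[
\bar y=\frac3{4\pi}\int_{\Sph}(sXZ+sVh_{11})\,\omega\dd\omega+O(s^2+\abs sV^2).
\]
The harmonics $XZ$ and $Y(Z^2-\frac15)$ are orthogonal to the components of $\omega$, and $\frac3{4\pi}\int_{\Sph}Y\omega\dd\omega=e_2$. This proves \eqref{eq:yexp}.

\emph{Step 4: uniqueness.} Let $\delta$ be small and let $(h,\alpha)$ be as in (ii). Then $\cG(h,\alpha,V)=0$, so $h=\fh(v,\alpha,V)$ with $v=\proj h$ and $\Phi(v,\alpha,V)=0$. By \eqref{eq:nbhd}, the corresponding zero $(\hat v,\beta)$ of $\hat\Phi$ has size $O(\delta)$. Step~1 gives $\hat w=\hat w(\hat z,\beta,V)$.

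If $\hat z=0$, then $v=0$ and $h=h_V$. Otherwise there is a unique rotation after which $\hat z=t>0$, and $t\le s_0$ if $\delta$ is small. Then $A(t,\beta,V)=0$, so $\beta=\beta(t,V)$. The rotated solution is therefore the one from Step~2 with $s=\eps t$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:informal}]
Take $\eta\le s_0$ and $\We_0\le\min\{1,V_0^2\}$. Then $\abs s\le\eta V$ implies $\abs s\le s_0\eps$, so Theorem~\ref{thm:dimensionless} applies with $V=\sqrt{\We}$. Lemma~\ref{lem:axi} and the inequality $2\abs sV^2\le s^2+V^4$ turn \eqref{eq:hexp}--\eqref{eq:yexp} into the three expansions of Theorem~\ref{thm:main}.

The error in \eqref{eq:yexp} is at most $C(\eta+V)\abs sV$. After decreasing $\eta$ and $\We_0$, we therefore have $\bar y\cdot e_2\ne0$ for $s\ne0$. In laboratory coordinates the centroid is $\cR_{\alpha t}\bar y+tVe_3$, which is a circular helix because $\alpha,V>0$. For $s=0$ the shape is $h_V$ and $\bar y=0$.

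By \eqref{eq:hexp} and \eqref{eq:beta}, a further decrease of $\eta$ and $\We_0$ places the branch inside the neighbourhood \eqref{eq:nbhd} whenever $V>0$. The uniqueness statements are then Theorem~\ref{thm:dimensionless}(ii) and Lemma~\ref{lem:axi}. This proves Theorem~\ref{thm:main}.

Theorem~\ref{thm:informal} follows, since the solutions of \eqref{eq:problem} are the relative equilibria, and a translation along $e_3$ preserves \eqref{eq:problem} and centres any given solution.
\end{proof}

\end{document}
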